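\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\SH}{\mathrm{SH}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\begin{document}
\title[Leaf-wise intersections without topological assumptions]{Non-displaceable contact embeddings and leaf-wise intersections without topological assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albers and McLean found contact manifolds whose embeddings into exact symplectic manifolds generically have infinitely many leaf-wise intersections, provided the image bounds a region over which all first cohomology classes extend. We remove both conditions on the image. Moreover, for every contact embedding and every Hamiltonian diffeomorphism, the Reeb times of the leaf-wise intersections have bounded gaps. The reason is a dichotomy valid for all Liouville fillings and all monodromies: the symplectic homology of the filling vanishes if that of the fiber does, and contains a polynomial algebra otherwise.
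\end{abstract}
\maketitle

\section{Main Results}

We first describe the contact manifolds under consideration. Let $(F,\lambda_F)$ be a connected Liouville domain of positive dimension, and let $\psi$ be an exact symplectomorphism of $F$ which is the identity near $\p F$. On the mapping torus $M_\psi\to S^1=\R/\Z$ choose a 1-form $\lambda_\psi$ which is a Liouville form on each fiber and equals $\lambda_F$ near $\p F\times S^1$. For $L\gg0$, rounding the corners of
\begin{equation}\label{eq:sigma}
(F\times S^1,\lambda_F+d\theta)\ \cup\ (\p F\times S^1\times[-L,1],\lambda_F+s\,d\theta)\ \cup\ (M_\psi,\lambda_\psi-L\,d\theta)
\end{equation}
gives a contact manifold $(\Sigma(F,\psi),\xi)$. It is a spinal open book \cite{LVW} over an annulus. Symplectic homology $\SH$ is taken with $\Z_2$ coefficients.

The contact manifolds of Albers and McLean \cite{AM} arise when $\psi$ is the total monodromy of a Lefschetz fibration over the disk with at least one critical point. They have a Liouville filling, the complement of a neighborhood of a regular fiber. They also satisfy $\SH(F)\neq0$, because a vanishing cycle is a closed exact Lagrangian \cite{Vi}.

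Let $(M,d\lambda)$ be exact and convex at infinity. An embedding $\iota:\Sigma\hookrightarrow M$ is \emph{contact} if $\ker\iota^*\lambda=\xi$. We write $\varphi^T$ for the Reeb flow of $\lambda|_{\iota(\Sigma)}$. A point $z\in\iota(\Sigma)$ is a \emph{leaf-wise intersection of $\phi$ with time $T$} if $\phi(z)=\varphi^T(z)$.

\begin{Thm}\label{thm:main}
Assume that $\SH(F)\neq0$ and that $\Sigma=\Sigma(F,\psi)$ has a Liouville filling. For every contact embedding $\iota:\Sigma\hookrightarrow M$ and every $\phi\in\mathrm{Ham}_c(M)$ there is a constant $C$ such that each interval of length $C$ in $\R$ contains the time of a leaf-wise intersection of $\phi$.
\end{Thm}

\begin{Cor}\label{cor:main}
In this situation $\iota(\Sigma)$ is non-displaceable. Either some closed leaf meets its image under $\phi$, or the number of leaf-wise intersection points with time in $[-T,T]$ grows at least linearly in $T$. If there are only countably many closed leaves, the second alternative holds for generic $\phi$.
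\end{Cor}

\begin{proof}
A leaf-wise intersection $z$ gives the point $\phi(z)\in\iota(\Sigma)\cap\phi(\iota(\Sigma))$. If $z$ has two different times, its leaf is closed and meets its image. Finally, since $\dim M\geq4$, displacing a given circle is an open and dense condition on $\phi$.
\end{proof}

\begin{Thm}\label{thm:main2}
Let $V$ be any Liouville filling of $\Sigma(F,\psi)$. If $\SH(F)=0$, then $\SH(V)=0$. If $\SH(F)\neq0$, then $\SH(V)$ contains a polynomial algebra $\Z_2[x]$, and in particular has infinite dimension.
\end{Thm}

\begin{Rmk}
The main theorem of \cite{AM} gives infinitely many leaf-wise intersections for generic $\iota$ and $\phi$, assuming that $\iota(\Sigma)$ bounds a compact region $V$ and that $\H^1(V)\to\H^1(\Sigma)$ is onto. Its proof uses Rabinowitz Floer homology \cite{AF}. A theorem of Kang \cite{K} trades the genericity for a closed leaf alternative as in Corollary \ref{cor:main}, but the two assumptions remain. We know of no earlier result which removes them. Zhou \cite{Z} proved that the vanishing of $\SH$ is independent of the filling for other contact manifolds, under index conditions on the Reeb orbits and topological conditions on the filling.
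\end{Rmk}

\begin{Rmk}
The condition $\SH(F)\neq0$ cannot be dropped from Theorem \ref{thm:main}: if $F$ is a ball, then $\Sigma(F,\mathrm{id})$ is displaceable in $\widehat F\times T^*S^1$. We do not know whether there are always infinitely many leaf-wise intersection \emph{points} when a closed leaf meets its image.
\end{Rmk}

\begin{Ex}
The proof in \cite{AM} needs the class $[d\theta]$ to extend over $V$. The following illustration, which is not used later, shows that this can fail. Give $T^4$ the form $\omega=dx_1\wedge dy_1+d(x_2-\frac12x_1)\wedge dy_2$. Resolve the double point in the union of a fiber of $(x_2,y_2)$ and a fiber of $(x_1,y_1)$. Do the same with a fiber of $(x_2-x_1,y_2)$ and another fiber of $(x_1,y_1)$. We get symplectic surfaces $C_1,C_2$ of genus two and square two which meet positively in two points, and $[C_1]+[C_2]$ is dual to $2[\omega]$.

By \cite{LM,Mc}, the complement of a suitable neighborhood of $C_1\cup C_2$ is a Liouville domain $V$ whose contact boundary depends only on these numbers. Two members of the genus two pencil on a K3 double plane have the same numbers, so $\p V$ is one of the manifolds of \cite{AM}. But $[C_1]$ and $[C_2]$ are linearly independent. Hence their meridians are torsion in $\H_1(V)$, and $[d\theta]$ does not extend.
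\end{Ex}

\subsection*{Idea of the proof}
As in \cite{AM}, we use the orbits winding around $F\times S^1$. If $d\theta$ does not extend, they no longer span a direct summand of the Floer complex. However, the winding number still gives a filtration. We construct a class $x$ of winding one and must show that its powers are not killed by orbits of higher winding.

The key is to use slopes which are \emph{negative} on $M_\psi$ and have the form $qs+\tau r$ over the annulus, where $r$ is the radial coordinate of $F$. For $q\notin\Z$ these have no 1-periodic orbits for any $\tau$, so their Floer homology does not depend on $\tau$. It follows that the leading term of a class killed by higher winding exists already for $\tau<0$, and is therefore nilpotent. The leading term of $x^m$ is the unit, which gives a contradiction.

The class $x$ is a version of the Borman--Sheridan class, see \cite{GP}. The comparison of exact triangles below is in the spirit of the Mayer--Vietoris arguments in \cite{CO,Va}.

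\subsection*{Organization of the article}
Section \ref{sec:def} collects what we need from Floer theory. Section \ref{sec:sector} introduces product sectors and states the central Theorem \ref{thm:sector}, whose proof occupies Section \ref{sec:proof}. In Section \ref{sec:examples} we find a product sector in $\Sigma(F,\psi)$. Theorems \ref{thm:main} and \ref{thm:main2} are deduced in Section \ref{sec:final}.

\section{Main Definitions}\label{sec:def}

Let $(V,\lambda)$ be a connected Liouville domain with completion $X$. The complement of the skeleton in $X$ is the symplectization $S\p V$. Our conventions are $\iota_{X_H}d\lambda=-dH$ and $\mathcal A_H=\int(\lambda-H\,dt)$. Inputs of Floer curves lie at positive ends, so the differential lowers the action. We do not use gradings on Floer homology.

\begin{Def}
A \emph{slope} is a smooth function $h$ on $S\p V$ which is homogeneous of degree one under the Liouville flow. It is \emph{admissible} if it has no 1-periodic orbit. It is \emph{short} if $th$ is admissible for all $t\in(0,1]$.
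\end{Def}

We use the following known facts.

\smallskip
\noindent\textbf{(F1)} For admissible $h$, the Floer homology $\HF(h)$ of a Hamiltonian on $X$ equal to $h$ outside a compact set is well defined and finite dimensional. There are functorial continuation maps $\HF(h)\to\HF(h')$ for $h\leq h'$, and their direct limit is $\SH(V)$. See \cite{MU,UZ}.

\smallskip
\noindent\textbf{(F2)} A path of admissible slopes induces an isomorphism, which is the continuation map if the path is increasing. For two paths $h_t\leq h_t'$ these isomorphisms commute with continuation. See \cite{UZ,DUZ}. The same proof applies to the summand of one free homotopy class, if only 1-periodic orbits in that class are excluded along the path.

\smallskip
\noindent\textbf{(F3)} Suppose that $h$ Poisson commutes with a positive slope, so that the usual maximum principle applies. Then there are products $\HF(h)^{\otimes m}\to\HF(mh)$ and a loop rotation operator $\Delta$ on $\HF(h)$, whenever these slopes are admissible. For $h>0$ the products are compatible with the unital ring structure of $\SH(V)$. See \cite{S2,R}.

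\smallskip
\noindent\textbf{(F4)} If such an $h$ is short, then $\HF(h)\cong\H^*(V,\p V\cap\{h<0\})$, compatibly with continuation. Indeed, by (F2) we may multiply $h$ by a small constant, and Floer theory reduces to Morse theory; see \cite{R,DU}. For short $h>0$ the product is the cup product, $\Delta=0$, and $\H^*(V)\to\SH(V)$ is a unital ring homomorphism. Consequently, if a short $h$ is negative somewhere and lies below a short positive slope, then the image of $\HF(h)$ in $\SH(V)$ consists of nilpotent elements.

\smallskip
\noindent\textbf{(F5)} Let $\rho$ be the slope equal to $1$ on $\p V$, and let $0<c_1<c_2$ not be Reeb periods. The filtered group $\SH^{(c_1,c_2)}(V)$ is the third term of an exact triangle with $\HF(c_1\rho)\to\HF(c_2\rho)$. If $V$ is a Liouville subdomain of a completion $M$, then
\[
\SH^{(c_1,c_2)}(V)=\varinjlim\HF^{(c_1,c_2)}(H),
\]
where $H$ runs over the non-degenerate Hamiltonians on $M$ which are linear at infinity and negative on $V$. See \cite[Section 5.1]{CO}.

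\section{Contact manifolds with a product sector}\label{sec:sector}

Let $r:\widehat F\to[0,\infty)$ be the radial coordinate, extended by zero over the skeleton. We set
\[
W:=\widehat F\times T^*S^1,\qquad\lambda_W:=\lambda_F+s\,d\theta,\qquad U:=\{r>0\}\cup\{s>0\}\subset W.
\]
We write $\HF_W$ for Floer homology in $W$, and $\SH(W)$ for its direct limit. By the K\"unneth formula \cite{O}, $\SH(W)\cong\SH(F)\otimes\SH(T^*S^1)$. This vanishes if and only if $\SH(F)$ does.

\begin{Def}
A \emph{product sector with fiber $F$} in a closed, possibly disconnected, contact manifold $Y$ is an open embedding $U\hookrightarrow SY$ preserving the Liouville forms.
\end{Def}

In the terminology of \cite{MNW}, this is a Giroux domain $F\times S^1$ with an infinitely long collar.

\begin{Thm}\label{thm:sector}
Suppose that $\p V$ has a product sector with fiber $F$, and that $\SH(F)\neq0$. Let $\hat h>0$ be an admissible slope with $\hat h\geq2s$ on $U$. Then the image of $\HF(\hat h)$ in $\SH(V)$ contains an element which is transcendental over $\Z_2$.
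\end{Thm}

\section{Proof of Theorem \ref{thm:sector}}\label{sec:proof}

We regard $U$ as a subset of $X$. For $K\geq0$ the cone $U_K:=U\cap\{s\geq-Kr\}$ is compact modulo the Liouville flow. Hence it is closed in $S\p V$, and
\[
X_+:=\{s\geq1\}\cong\widehat F\times S^1\times[1,\infty)
\]
is closed in $X$.

Choose a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $(-K,K)$. Put $\epsilon:=\max|\chi'|$. By enlarging $K$ we can make $\epsilon$ as small as we wish. Let $P$ be the slope $r\chi(s/r)$, extended by zero. Using a partition of unity, choose a slope $\sigma$ which equals $s$ near $U_K$ and is negative outside $U_0$. The periods of the closed orbits of $\sigma$ form a set of measure zero, and they have a positive lower bound.

Next fix a smooth function $\gamma$ with $0\leq\gamma'\leq2$, with $\gamma(t)=0$ for $t\leq1$ and with $\gamma(t)=t$ for $t\geq3$. For $0<\delta<\frac13$ put $Z:=U\cap\{|s|\leq3\delta r\}$. Define slopes $Q_\pm\geq0$ by
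\[
Q_\pm:=\delta r\,\gamma\big(\pm s/(\delta r)\big)\ \text{ on }Z,\qquad Q_\pm:=\max(\pm\sigma,0)\ \text{ elsewhere}.
\]
On $Z$ we have $P=r$ and $|\p_rQ_\pm|\leq6\delta$.

\begin{Def}
For real numbers $a_-,p,a_+,\tau$ we set
\[
h[a_-,p,a_+;\tau]:=p\sigma+(a_+-p)Q_++(p-a_-)Q_-+\tau P.
\]
\end{Def}

This slope increases with $a_+$ and $\tau$, and decreases with $a_-$. Consider the continuous function which equals $a_\pm\sigma+\tau P$ where $\pm\sigma\geq0$. Our slope agrees with it outside $Z$, and differs from it by $O(\delta)r$ on $Z$. Let $\mathcal S\subset\R$ be the closed null set consisting of $0$ and of the Reeb periods of $\p F$ with both signs.

\begin{Lemma}\label{lem:adm}
The slope $h[a_-,p,a_+;\tau]$ is admissible if
\begin{enumerate}
\item[(i)] $\dist(\tau,\mathcal S)>6\delta\,(|a_+-p|+|a_--p|)$,
\item[(ii)] $\dist(a_\pm,\Z)>|\tau|\epsilon$,
\item[(iii)] $a_-\sigma$ has no 1-periodic orbit in $\{\sigma<0\}$.
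\end{enumerate}
If $a_-=p=a_+$, condition \textup{(i)} is not needed.
\end{Lemma}

\begin{proof}
On $U_K$ the slope $h$ is a function of $(r,s)$. Its flow preserves $r$ and $s$, follows the Reeb flow of $\p F$ with speed $\p_rh$, and rotates $\theta$ with speed $\p_sh$. On $Z$ we have $\p_rh\notin\mathcal S$ by (i). On $U_K\setminus Z$ we have $\p_sh=a_\pm+\tau\chi'\notin\Z$ by (ii), and this covers $Z$ as well if $a_-=p=a_+$. Outside $U_K$ we have $h=a_-\sigma$.
\end{proof}

We now extend these slopes over $X$. Choose $\kappa(r)\in[0,r]$ which vanishes for $r\leq2$ and equals $r$ for $r\geq3$. Choose $R(r)\geq2$ which is constant for small $r$ and equals $\delta r$ for large $r$. On $X_+$ we replace $\sigma,P,Q_+,Q_-$ by
\[
s,\qquad\kappa(r)\chi(s/r),\qquad R\,\gamma(s/R),\qquad0.
\]
This changes them only on a compact set. We extend the four functions over the rest of $X$, using the zero function for $Q_+$. Let $H$ be the resulting extension of $h=h[a_-,p,a_+;\tau]$. Then $H|_{X_+}$ does not depend on $a_-$, and outside $\{s\geq2\}$ the function $H$ does not depend on $a_+$. On the band $B:=\{1\leq s\leq2\}$ we have $H=ps+\tau\kappa(r)$. If $a_+\geq p$, then
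\begin{equation}\label{eq:speed}
p-|\tau|\epsilon\ \leq\ \p_sH\ \leq\ p+2(a_+-p)+|\tau|\epsilon\qquad\text{on }X_+.
\end{equation}

We call $h$ \emph{adapted} if it is admissible, $a_+\geq p$, and $|\tau|\epsilon<\dist(p,\Z)$. In this case no 1-periodic orbit meets $B$, and every orbit in $X_+$ has winding number $\int d\theta>p$.

Let $\rho$ be a positive slope which is a function of $(r,s)$ on $U_K$, equals $\sqrt{r^2+s^2}$ where $|s|\leq r$, and equals $|\sigma|$ outside $U_K$. It commutes with all the slopes above. We use compatible almost complex structures which satisfy $d\rho\circ J=-\lambda$ at infinity and
\begin{equation}\label{eq:J}
ds\circ J=-\mu\,d\theta\quad\text{on }B
\end{equation}
for a positive function $\mu$. These two conditions are consistent: where $|s|\leq r$ and $r$ is large, take $dr\circ J=-(\rho/r)\lambda_F$ and $\mu=\rho$. Non-degeneracy and transversality are achieved by small perturbations with compact support disjoint from $B$. When two Hamiltonians agree on one side of $B$, we perturb them in the same way there.

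The next lemma is a variant of the integrated maximum principle of \cite{AS}. It needs $d\theta$ only on $X_+$.

\begin{Lemma}\label{lem:barrier}
Let $S$ be a connected surface with cylindrical ends, and let $\beta$ be a closed 1-form on $S$. Let $u:S\to X$ solve Floer's equation with asymptotic orbits disjoint from $B$. Suppose that on $B$ the Hamiltonian term is $(ps+f_z(r))\beta$, where $z\in S$, and that $J$ satisfies \eqref{eq:J}. Assign to an end the number $\nu=\int(u^*d\theta-p\beta)$ if its orbit lies in $X_+$, and $\nu=0$ otherwise. Then
\[
\sum_{\mathrm{inputs}}\nu\ \geq\sum_{\mathrm{outputs}}\nu,
\]
and if equality holds, $u$ does not meet the interior of $B$.
\end{Lemma}

\begin{proof}
Let $c\in(1,2)$ be a regular value of $s\circ u$, and put $S_c:=u^{-1}\{s\geq c\}$. Applying $ds$ to Floer's equation gives
\[
d(s\circ u)\circ j=-\mu\,(u^*d\theta-p\beta)\qquad\text{along }\p S_c.
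\]
If $v$ is a positive tangent vector to $\p S_c$, then $jv$ points into $S_c$. So $u^*d\theta-p\beta$ is strictly negative along $\p S_c$. This form is closed on $S_c$. By Stokes' theorem, the difference of the two sums is $-\int_{\p S_c}(u^*d\theta-p\beta)\geq0$. If $u$ meets the interior of $B$, we can choose $c$ with $\p S_c\neq\emptyset$, and the inequality is strict.
\end{proof}

The manifold $W$ itself has a product sector. There we take $\sigma=s$, and we use the above formulas for the extensions of $P$ and $Q_+$ on all of $W$.

\begin{Lemma}\label{lem:split}
Let $h=h[a_-,p,a_+;\tau]$ be adapted. The orbits outside $X_+$ span a subcomplex $\CF_-(h)$. Denote the quotient by $\CF_+(h)$.
\begin{enumerate}
\item[(a)] The exact triangle $\HF_-(h)\to\HF(h)\to\HF_+(h)\to\HF_-(h)$ commutes with $\Delta$, and with continuation maps between adapted slopes having the same $p$.
\item[(b)] A continuation map which changes only $a_-$ is an isomorphism on $\HF_+$. One which changes only $a_+$ is an isomorphism on $\HF_-$.
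\item[(c)] If $a_+=p$, then $\HF_+(h)=0$.
\item[(d)] If the upper bound in \eqref{eq:speed} is less than $\lceil p\rceil+1$, then
\[
\HF_+(h)=\HF_W(h[p,p,a_+;\tau]),
\]
compatibly with $\Delta$ and with continuation among such slopes having the same $p$. If $\lceil p\rceil=m\geq1$ and $h/m$ satisfies these hypotheses too, then the product $\HF(h/m)^{\otimes m}\to\HF(h)$ covers the corresponding product in $W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Orbits in $X_+$ have $\nu>0$, and the others have $\nu=0$. By Lemma \ref{lem:barrier}, the differential, $\Delta$, the continuation maps and the chain homotopies between them do not increase $\nu$. This gives the subcomplex and (a).

If only $a_-$ changes, choose a homotopy which is constant on $X_+$. Solutions between orbits in $X_+$ with equal $\nu$ stay in $X_+$. They are ordinary Floer trajectories, so the rigid ones are stationary. The map on $\CF_+$ is therefore triangular with ones on the diagonal. Similarly, solutions between orbits outside $X_+$ stay outside $\{s>1\}$, and so do not see $a_+$. This proves (b). Part (c) follows from \eqref{eq:speed}.

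In (d), all orbits in $X_+$ have winding number $\lceil p\rceil$, so the cylinders between them stay in $X_+$. The Hamiltonian of $h[p,p,a_+;\tau]$ on $W$ agrees with $H$ on $\{s\geq1\}$. It has no other 1-periodic orbits, because $\p_sH\notin\Z$ for $s\leq1$. Lemma \ref{lem:barrier} applies in $W$ too, so the moduli spaces coincide. For the product, an output in $X_+$ has $\nu=m-p$, while each input has $\nu=0$ or $\nu=1-p/m$. Hence all inputs lie in $X_+$, equality holds in Lemma \ref{lem:barrier}, and the curve stays in $X_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
Suppose that every element in the image of $\HF(\hat h)$ is algebraic. This image is a finite set. So it is annihilated by a single monic polynomial $\pi$ of degree $m\geq2$ with $\pi(0)=0$. Choose an admissible $h_1\geq m\hat h$. Since $\HF(h_1)$ is finite dimensional, there is an admissible $h_2\geq h_1$ such that the kernel of $\HF(h_1)\to\SH(V)$ maps to zero in $\HF(h_2)$.

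\smallskip
\noindent\emph{Step 1: Choice of constants.} We make the following choices in order.
\begin{enumerate}
\item Numbers $0<b<b'$ with $[b,b']\cap\mathcal S=\emptyset$, such that $br>h_2$ on $\{|s|\leq r\}$.
\item The function $\chi$, with $(b'+1)\epsilon\leq\frac1{10}$, and then $K$ and $\sigma$.
\item A number $e\in(\frac15,\frac14)$ such that, with $p:=m-e$ and $q:=m+e$, the slope $q\sigma$ has no 1-periodic orbit.
\item A number $a>q$ with $\dist(a,\Z)>\frac15$, such that $a\sigma$ has no 1-periodic orbit and $a|\sigma|+bP>h_2$ everywhere.
\item A small $\eta>0$ such that $(0,2\eta]\cap\mathcal S=\emptyset$ and $\eta\sigma$ is short.
\item A number $\delta>0$ which is small compared with all the previous choices.
\end{enumerate}
Put
\[
g:=\tfrac1m\,h[-\eta,p,q;\eta],\qquad g':=\tfrac1m\,h[-\eta,p,p;\eta].
\]
By Lemma \ref{lem:adm}, the slopes $g,2g,\dots,mg$ and $mg'$ are admissible, and $g'$ is short. The slopes $g,g',mg,mg'$ are adapted. So is every $h[a_-,p,a_+;\tau]$ with $a_-\in\{-a,q\}$, $a_+\in\{q,a\}$ and $\tau\in\{-\eta,b\}$. For small $\eta$ and $\delta$ we have
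\begin{equation}\label{eq:ineq}
0<g'\leq g\leq\hat h,\qquad(m-1)g\leq mg',\qquad h_2\leq h[-a,p,a;b].
\end{equation}
Indeed, $g'\leq g$ is clear, and the other inequalities are strict in the limit $\delta=0$, because $q/m<2$ and $(m-1)q<mp$.

\smallskip
\noindent\emph{Step 2: The quotients.} Let $R_t$ be the rotation $\theta\mapsto\theta+t$ of $W$, which is generated by $s$. Composing loops with $R_{-mt}$ subtracts $ms$ from the Hamiltonian, as in \cite{S1}. Since $m+3e+\frac1{10}<m+1$, Lemma \ref{lem:split}(d) gives
\begin{equation}\label{eq:top}
\HF_+(h[a_-,p,q;\tau])\cong\HF_W(k_\tau),\qquad k_\tau:=h[-e,-e,e;\tau],
\end{equation}
for the values of $a_-$ and $\tau$ under consideration. These isomorphisms are compatible with continuation. In the same way $\HF_+(g)\cong\HF_W(k_\eta/m)$.

The slopes $k_{-\eta}\leq k_\eta$ are short by Lemma \ref{lem:adm}. The second is positive, and the first is negative where $s=0$. By (F4),
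\[
\HF_+(g)\cong\H^*(W)\cong\HF_+(mg).
\]
On the domain of the $m$-fold product the form $\beta$ has integer periods, so it has a primitive with values in $S^1$. Rotating backwards by this primitive identifies the product $\HF_+(g)^{\otimes m}\to\HF_+(mg)$ with the product $\HF_W(k_\eta/m)^{\otimes m}\to\HF_W(k_\eta)$. The latter is the cup product.

\smallskip
\noindent\emph{Step 3: There is a class $x\in\HF(g)$ which maps to $1\in\HF_+(g)\cong\H^*(W)$.}
We first compute $\Delta$ on $\HF_+(g)=\HF_W(s+k_\eta/m)$. By (F2) we may use the data $(s+k\circ R_{-t},(R_t)_*J)$, where $k$ is a small Morse function whose slope is a multiple of $k_\eta$. The operator $\Delta$ counts continuation cylinders which start from the same data with $t$ shifted by some $\vartheta\in S^1$. After applying $R_{-t}$, these become continuation cylinders from $(k\circ R_{-\vartheta},(R_\vartheta)_*J)$ to $(k,J)$. Under the identification with Morse theory, $\Delta$ is therefore the map
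\[
\H^*(W)\longrightarrow\H^*(S^1\times W)\longrightarrow\H^{*-1}(W)
\]
given by pulling back along the circle action and integrating over $S^1$. Thus $\Delta[d\theta]=1$.

On the other hand, $\HF_-(g)\cong\HF(g')$ by Lemma \ref{lem:split}(b),(c). So $\Delta$ vanishes on $\HF_-(g)$ by (F4). The connecting map $\p:\HF_+(g)\to\HF_-(g)$ therefore satisfies
\[
\p1=\p\Delta[d\theta]=\Delta\p[d\theta]=0,
\]
and $x$ exists.

Let $y:=\pi(x)\in\HF(mg)$, where the lower powers of $x$ are moved to $\HF(mg)$ by continuation. By \eqref{eq:ineq} these lower powers come from $\HF(mg')$, and $\HF_+(mg')=0$. Together with Step 2 this shows that
\begin{equation}\label{eq:lead}
y\text{ maps to }1\in\HF_+(mg)\cong\H^*(W).
\end{equation}
Since $g\leq\hat h$, the class $y$ vanishes in $\SH(V)$. Hence it vanishes in $\HF(h_2)$, and so in $\HF(h[-a,p,a;b])$.

\smallskip
\noindent\emph{Step 4: The map $\HF(h[q,p,q;-\eta])\to\HF(h[q,p,q;b])$ is onto.}
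For small $\delta$ we have
\[
q\sigma-2\eta P\ \leq\ h[q,p,q;-\eta]\ \leq\ h[q,p,q;b]\ \leq\ q\sigma+b'P.
\]
By the last sentence of Lemma \ref{lem:adm}, the slope $q\sigma+\tau P$ is admissible for \emph{every} $\tau\in[-2\eta,b']$. By (F2), the composition of the three continuation maps is an isomorphism. The segment between the last two slopes consists of slopes $h[q,p',q;\tau]$ with $p'\in[p,q]$ and $\tau\in[b,b']$. These are admissible too, so the third map is an isomorphism. Hence the second map is onto.

\smallskip
\noindent\emph{Step 5: Conclusion.} By Lemma \ref{lem:split}(a),(b) we have a commutative diagram
\[
\begin{array}{ccccc}
\HF_+(h[-a,p,q;b])&\xleftarrow{\ \cong\ }&\HF_+(h[q,p,q;b])&\xrightarrow{\ \p\ }&\HF_-(h[q,p,q;b])\\[1mm]
\downarrow&&\downarrow&&\downarrow{\scriptstyle\cong}\\[1mm]
\HF_+(h[-a,p,a;b])&\xleftarrow{\ \cong\ }&\HF_+(h[q,p,a;b])&\xrightarrow{\ \p\ }&\HF_-(h[q,p,a;b]).
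\end{array}
\]
The class $y$ determines an element of the upper left group, and this element vanishes in the lower left group. Let $\bar y$ be the corresponding element of the upper middle group. The diagram shows that $\p\bar y=0$. So $\bar y$ lifts to $\HF(h[q,p,q;b])$, and by Step 4 it comes from $\HF(h[q,p,q;-\eta])$.

We translate this using \eqref{eq:top} and \eqref{eq:lead}. The image of $1\in\HF_W(k_\eta)$ in $\HF_W(k_b)$ comes from $\HF_W(k_{-\eta})$. Passing to $\SH(W)$ and applying (F4), we find that the unit of $\SH(W)$ is nilpotent. Thus $\SH(W)=0$, which contradicts $\SH(F)\neq0$.
\end{proof}

\section{The product sector of $\Sigma(F,\psi)$}\label{sec:examples}

\begin{Prop}\label{prop:examples}
The manifold $\Sigma(F,\psi)$ has a product sector with fiber $F$. For every $K$, the slope $\sigma$ can be chosen so that all its closed orbits have period at least $\frac12$.
\end{Prop}

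\begin{proof}
Glue $\{r\geq1\}\cup\{s\geq1\}\subset W$ to $\big((-\infty,-L]\times M_\psi,\ \lambda_\psi+s\,d\theta\big)$ along $\{r=1,\ s\leq-L\}$. The result $\Omega$ has boundary \eqref{eq:sigma}. Let $v$ be the vector field on $M_\psi$ with $\iota_vd\lambda_\psi=0$ and $d\theta(v)=1$. On the second piece we have $X_s=v$. So the derivative of $s$ along the Liouville field is $s+\lambda_\psi(v)$, which is negative for large $L$. It follows that $\Omega$ is the positive half of the symplectization of $\Sigma(F,\psi)$, up to rounding corners.

The set $\{r\geq1\}\cup\{s\geq1\}$ is forward invariant under the Liouville flow, and every orbit in $U$ enters it. Its inclusion in $\Omega$ therefore extends equivariantly to an embedding of $U$ which preserves the Liouville forms.

Given $K$, take $L'>\max(K,L)$. Let $\sigma$ be the slope which equals $s$ on $U_{L'}$ and equals $-L'$ on the hypersurface $\{s=-L'\}\subset\Omega$. These prescriptions agree where they overlap. On $U_{L'}$ all periods are integers. On the hypersurface,
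\[
X_\sigma=\frac{L'}{L'-\lambda_\psi(v)}\,v.
\]
For large $L'$ this gives $0<d\theta(X_\sigma)\leq2$, so every closed orbit has period at least $\frac12$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:main2}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
If $\SH(F)\neq0$, apply Proposition \ref{prop:examples} and Theorem \ref{thm:sector}.

Now let $\SH(F)=0$, so that $\SH(W)=0$. Choose a positive admissible slope $h_2$ on $W$ for which $\H^*(W)\to\HF_W(h_2)$ is zero. Choose $b$, $\chi$ and $a$ as in Step 1 above, working on $W$. Take $\sigma$ from Proposition \ref{prop:examples}, put $e:=\frac15$, and let $\eta$ and $\delta$ be small. We consider $k_\tau=h[-e,-e,e;\tau]$ on both $X$ and $W$.

For $e\leq a'\leq a$ the slopes $h[-a',-e,a';b]$ on $W$ have no 1-periodic orbits of winding number zero, by the proof of Lemma \ref{lem:adm}. All orbits contributing to $\HF_W(k_b)$ have winding number zero. By (F2), this group therefore injects into $\HF_W(h[-a,-e,a;b])$. Since $h[-a,-e,a;b]\geq h_2$, the map $\HF_W(k_\eta)\to\HF_W(k_b)$ is zero. By Lemma \ref{lem:split}(d), so is $\HF_+(k_\eta)\to\HF_+(k_b)$.

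On $X$ the slope $k_\eta$ is short and positive, so $\HF(k_\eta)=\H^*(V)$. By the previous paragraph, the image of its unit in $\HF(k_b)$ comes from
\[
\HF_-(k_b)\cong\HF(-e\sigma+bP)\cong\HF(-e\sigma-\eta P).
\]
The first isomorphism is Lemma \ref{lem:split}(b),(c). The second follows from Lemma \ref{lem:adm} and (F2). The slope $-e\sigma-\eta P$ is short, is negative somewhere, and lies below $k_\eta$. By (F4) the unit of $\SH(V)$ is nilpotent, so $\SH(V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify $\Sigma$ with its image. Let $\phi$ be generated by a compactly supported Hamiltonian $N_t$ which vanishes for $t$ near $0$ and $1$.

\smallskip
\noindent\emph{Step 1: Reductions.} Only a compact part of $M$ is involved. At infinity, $\lambda$ differs from the standard Liouville form by an exact form plus a closed form pulled back from the contact manifold. After cutting off the exact part far out, all sufficiently high levels are convex. So we may assume that $M$ is the completion of a connected Liouville domain. Replacing $\lambda$ by $-\lambda$ if necessary, which reverses the Reeb flow, we may assume that $\iota$ preserves the coorientation.

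We may also assume that $\Sigma$ separates $M$. If it does not, we proceed as in \cite{ABW}. The infinite cyclic cover dual to $\Sigma$ is a chain of copies of $M$ cut open along $\Sigma$. Fix a lift $\Sigma_0$ of $\Sigma$. Its trace under the lifted isotopy lies in the interior of a finite subchain. Close the concave boundary of this subchain with a Liouville filling of $\Sigma$, complete its convex boundary, and cut off the lifted Hamiltonian away from the trace. Then $\Sigma_0$ separates, and its leaf-wise intersections project to leaf-wise intersections on $\Sigma$ with the same times.

Let $M_-$ be the closed side of $\Sigma$ out of which the Liouville field points. Put
\[
\mathcal T:=\{T\mid\varphi^T(\phi(z))=z\text{ for some }z\in\Sigma\cap\phi^{-1}(\Sigma)\}.
\]
It suffices to find $\ell$ such that all intervals of length $\ell$ sufficiently far to the right meet $\mathcal T$. Applying this to both $\phi$ and $\phi^{-1}$, and enlarging the constant, then proves the theorem.

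\smallskip
\noindent\emph{Step 2: A persistent class in each action window.} Let $\rho$ now be the radial coordinate of $\Sigma$. Fix constants
\[
D>\max|N|,\qquad E>\max|\lambda(X_N)-N|,\qquad C_0>1\ \text{ with }\ (C_0-1)\rho\geq2s\ \text{ on }U.
\]
Let $t>2D+E+1$. Truncate the ends of $M_-$, if there are any, to obtain a Liouville domain $V$ with $\p V=\Sigma\sqcup\Sigma'$. We truncate beyond the support of $N$, and so far out that all Reeb periods on $\Sigma'$ exceed $t+C_0+D+1$. We extend $\rho$ by the radial coordinate of $\Sigma'$.

For $y\in\SH(V)$ let $c(y)$ be the infimum of those $c>0$ for which $y$ comes from $\HF(c\rho)$. The pair-of-pants product gives $c(yy')\leq c(y)+c(y')$. By Theorem \ref{thm:sector} there is a transcendental $x$ with $c(x)\leq C_0$. Note that $C_0$ does not depend on $\Sigma'$. The numbers $c(x^j)$ are unbounded, because each $\HF(c\rho)$ is finite dimensional. Hence the first power $y$ of $x$ with $c(y)>t$ satisfies $c(y)\leq t+C_0$.

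Choose generic numbers $c_1\in(t-2D-1,t-2D)$ and $c_2\in(t+C_0,t+C_0+1)$. The class $y$ comes from $\HF(c_2\rho)$ but not from $\HF((c_1+2D)\rho)$. So the map
\[
\SH^{(c_1,c_2)}(V)\longrightarrow\SH^{(c_1+2D,c_2+2D)}(V)
\]
is non-zero. By (F5) there is a Hamiltonian $H_0$, negative on $V$, such that the corresponding map on filtered Floer homology is non-zero for every $H\geq H_0$ in the direct system. If $G-H$ has compact support and $|G-H|<D$, this map factors through $\HF^{(c_1+D,c_2+D)}(G)$. Thus
\begin{equation}\label{eq:orbit}
G\text{ has a 1-periodic orbit with action in }[c_1+D,c_2+D].
\end{equation}
By approximation, this remains true for degenerate $H$ and $G$, provided $H>H_0$, $H\leq0$ on $V$, and $H$ has admissible linear slope at infinity.

\smallskip
\noindent\emph{Step 3: Passing to the limit.} Let $f:\R\to[0,1]$ be smooth, with $f=0$ on $(-\infty,0]$, $f=1$ on $[1,\infty)$ and $f'>0$ in between. For large $A$ and small $\delta$ consider
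\[
H:=A\,f\big((\rho-1)/\delta\big)+H_\infty.
\]
The first term is defined by this formula on the collar $\{1\leq\rho\leq1+\delta\}$ of $\Sigma$. It is extended by $0$ over $M_-$ and by $A$ over the rest of $M$. The function $H_\infty\geq0$ is a fixed convex radial function in the ends of $M$, with admissible linear slope at infinity. It vanishes on $V$, near $\Sigma$ and on the support of $N$. We choose it so steep that $H>H_0$ for all large $A$ and small $\delta$.

The Hamiltonian $G_{t'}:=H+N_{t'}\circ\phi_H^{-t'}$ generates $\phi_H^{t'}\circ\phi_N^{t'}$, and \eqref{eq:orbit} applies to it. Its 1-periodic orbits correspond to points $z$ with $\phi_H^1(\phi(z))=z$. The action of such an orbit is the sum of the action of the $N$-trajectory from $z$ to $\phi(z)$ and that of the $H$-trajectory back to $z$. So it differs from $(\lambda(X_H)-H)(z)$ by less than $E$.

We locate the orbit given by \eqref{eq:orbit}. If $z$ is a critical point of $H$, the action is at most $E<c_1+D$. The other orbits beyond $\Sigma'$ have action at least the minimal Reeb period of $\Sigma'$, which exceeds $c_2+D$. Those in the remaining ends have negative action for large $A$, independently of $\delta$. Hence $z$ lies in the collar of $\Sigma$. There $H$ moves along the Reeb flow with speed $T:=\p_\rho H\geq0$, and
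\[
\rho T-H(z)\in I_t:=[\,t-D-E-1,\ t+C_0+D+E+1\,].
\]

Fix $A$ and let $\delta\to0$. Then $T=(A/\delta)f'$ stays bounded, so $f'$ tends to zero at these points. Along a subsequence, $H(z)$ tends to $0$ or to $A$, and $z$ and $T$ converge. In the limit we obtain an element of $\mathcal T$ which lies in $I_t$ or in $I_t+A$.

The length $\ell$ of $I_t$ does not depend on $t$. If $I_t$ meets $\mathcal T$ for all large $t$, we are done. Otherwise there is a $t$ such that $I_t+A$ meets $\mathcal T$ for all large $A$, and we are done as well.
\end{proof}

\begin{Rmk}
This proof uses only that $\Sigma$ is connected, has a Liouville filling, and has a product sector whose fiber satisfies $\SH(F)\neq0$. Theorem \ref{thm:main} therefore holds for all such contact manifolds.
\end{Rmk}

\end{document}
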